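\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{construction problem}}
\newtheorem*{thmB}{Theorem \ref{all dimensions}}
\newtheorem*{thmC}{Theorem \ref{inequality}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\title{Hodge numbers of rationally connected and rational fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the construction problem for the Hodge diamonds of rationally connected fourfolds up to an additive constant: every diamond with vanishing $h^{p,0}$ for $p>0$ occurs, provided that $h^{1,1}$ and $h^{2,2}-h^{1,1}$ exceed an absolute bound. In particular, $h^{3,1}$ can grow while the rest of the diamond stays fixed. Using Hodge atoms, we show that rational fourfolds instead satisfy $h^{3,1}<h^{2,2}+2h^{1,1}$, and we give explicit unirational fourfolds violating this inequality.
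\end{abstract}
\maketitle

\section{Introduction}
The Hodge numbers $h^{p,q}$ of a smooth complex projective variety of dimension $n$ satisfy $h^{p,q}=h^{q,p}=h^{n-p,n-q}$, and its primitive Hodge numbers $l^{p,q}\coloneqq h^{p,q}-h^{p-1,q-1}$ are non-negative for $p+q\le n$. The construction problem asks which collections of integers with these properties come from a variety \cite{simpson}. Schreieder \cite[Theorem 3]{schreieder} realized most collections after deleting the middle row $p+q=n$, and Paulsen and Schreieder \cite{PS} realized all collections modulo any integer. Much less is known about entire Hodge diamonds, because the basic tool of passing to an ample complete intersection gives up control of the middle cohomology.

To reach the middle row, Schreieder \cite[Section 8]{schreieder} extended a construction of Cynk and Hulek \cite{cynk}. For each $a>b$ with $a+b\le n$ he found $n$-folds with $l^{a,b}$ arbitrarily large and $l^{p,q}=0$ for all other $p>q$. These varieties are resolutions of very singular quotients, and the resolution creates many classes of type $(p,p)$. Flapan \cite{flapan} described their geometry when $(a,b)=(n,0)$. For instance, she showed that the minimal models of Schreieder's surfaces are elliptic modular surfaces, with $h^{1,1}=10(h^{2,0}+1)$.

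For surfaces some growth of the diagonal is unavoidable, since the Bogomolov--Miyaoka--Yau inequality gives $h^{1,1}>h^{2,0}$. The next place where this issue arises with a Hodge structure of the same shape is the middle cohomology $H^{3,1}\oplus H^{2,2}\oplus H^{1,3}$ of a rationally connected fourfold. Such a fourfold has $h^{p,0}=0$ for $p>0$. Its diamond is therefore given by the four numbers $h^{1,1},h^{2,1},h^{3,1},h^{2,2}$, and classical Hodge theory only requires $1\le h^{1,1}\le h^{2,2}$. Our main result says that, up to a constant, nothing else is required.

\begin{thmA}
There is a constant $C$ with the following property. For all integers $a,b,c,d$ with $b,c\ge 0$, $a\ge C$ and $d-a\ge C$, there is a smooth projective rationally connected fourfold with
\[(h^{1,1},h^{2,1},h^{3,1},h^{2,2})=(a,b,c,d).\]
\end{thmA}

Some lower bound is needed. Indeed, a rationally connected fourfold with $h^{1,1}=1$ is Fano, and Fano fourfolds have only finitely many Hodge diamonds \cite{KMM}. The essential case of the theorem is the one in which only $h^{3,1}$ is large. We prove it in the following form, which bounds the diagonal in Schreieder's theorem whenever $a-b=2$ and $b\geq 1$.

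\begin{thmB}
Let $b\ge1$ and $n\ge 2b+2$. For every $r\ge 1$ there is a smooth projective rationally connected $n$-fold with $l^{b+2,b}=4r$, with $l^{p,q}=0$ for all other $p>q$, and with all $h^{p,p}$ independent of $r$.
\end{thmB}

Thus rationally connected fourfolds satisfy no inequality of Bogomolov--Miyaoka--Yau type among their Hodge numbers. Such an inequality does hold inside every birational class.

\begin{thmC}
If $X$ and $X'$ are birational smooth projective fourfolds, then
\[h^{3,1}(X)-h^{3,1}(X')<h^{2,2}(X)+2h^{1,1}(X).\]
In particular, every smooth projective rational fourfold satisfies $h^{3,1}<h^{2,2}+2h^{1,1}$.
\end{thmC}

So a linear inequality among Hodge numbers separates rational fourfolds from rationally connected ones. It also separates them from unirational ones. In Corollary \ref{unirational} we show that if $P$ is a separable polynomial of even degree at least $86$, then the unirational fourfold
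\[x^2-ab(a-1)(b-1)(a-b)\,y^2=P(t)\]
has a smooth projective model whose Betti numbers and signature are not those of any rational fourfold.

Theorem \ref{inequality} is a short deduction from the theory of Hodge atoms of Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}, which rests on Iritani's blow-up formula \cite{iritani}. The idea of comparing the atoms of a fourfold with those of minimal surfaces comes from their proof that the very general cubic fourfold is irrational. The closest result known to us is the criterion of Benedetti, Fay, Gu\'er\'e, Manivel and Perrin \cite{BFGMP}. It also avoids quantum computations by using the geography of surfaces, but it applies to Hodge-general members of suitable families. Theorems \ref{construction problem} and \ref{all dimensions} do not use atoms.

Our construction starts from a double cover of surfaces $S\to Y$ whose anti-invariant cohomology has type $(2,0)+(0,2)$. We form a conic bundle over $Y\times\PP^1$ whose cohomology contains as many copies of this Hodge structure as we like. The branch curve of $S\to Y$ normally contributes a comparable amount to $H^3$. If all its components are elliptic, however, twisting by a $2$-torsion line bundle removes this contribution. We find such a cover on a configuration of elliptic curves going back to Hirzebruch \cite{hirzebruch}; a closely related cover was studied by Polizzi, Rito and Roulleau \cite{PRR}.

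We have not tried to optimize $C$, and we do not know whether the inequality for rational fourfolds is sharp. Our method also does not reach the types $(a,b)$ with $a-b\ge 3$ or $b=0$.

The paper is arranged as follows. Section \ref{conic section} introduces the conic bundles and computes their cohomology, and Section \ref{surface section} constructs the double cover. In Section \ref{quotient section} we pass to a rationally connected quotient and prove Theorem \ref{all dimensions}. Section \ref{rc section} treats the construction problem for rationally connected fourfolds, and Section \ref{rational section} treats rational fourfolds. All varieties are defined over $\C$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the conic bundles}\label{conic section}

\subsection{The fourfold $V$}
Fix the following data:
\begin{itemize}
\item a smooth projective surface $Y$;
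\item a line bundle $L$ on $Y$ and a section $f$ of $L^{\otimes 2}$ whose zero divisor $W$ is smooth and non-empty;
\item a line bundle $\eta$ on $Y$ and a nowhere vanishing section $\varepsilon$ of $\eta^{\otimes 2}$;
\item a section $P$ of $\OO_{\PP^1}(d)$ with $d$ distinct zeros, where $d>0$ is even.
\end{itemize}
Let $S\to Y$ be the double cover defined by $(L,f)$. On $B\coloneqq Y\times\PP^1$ consider the vector bundle and the $\OO_B$-valued quadratic form
\begin{equation}\label{form}
\EE=\OO_B\oplus L^{-1}\oplus\big(\eta^{-1}\boxtimes\OO(-d/2)\big),\qquad \varphi(x_0,x_1,x_2)=x_0^2-fx_1^2-\varepsilon Px_2^2.
\end{equation}
Let $V\subset\PP(\EE)$ be the variety of isotropic lines. It is a conic bundle over $B$.

\begin{lem}\label{smooth}
The fourfold $V$ is smooth.
\end{lem}
\begin{proof}
Choose local analytic trivializations with $\varepsilon=1$. At a singular point we would have $x_0=fx_1=Px_2=0$ and $x_1^2\,df+x_2^2\,dP=0$. As $df$ and $dP$ come from different factors of $B$, this gives $x_1^2\,df=x_2^2\,dP=0$. Both $f$ and $P$ have smooth zero divisors, so $x_1=x_2=0$, which is impossible.
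\end{proof}

\subsection{The Hodge numbers of $V$}
For a quasi-projective variety $Z$ with an action of a finite group $G$, put
\[e^G(Z)=\sum_{k,p,q}(-1)^k\dim\big(\mathrm{Gr}_F^p\mathrm{Gr}^W_{p+q}H^k_c(Z,\C)\big)^G\,u^pv^q .\]
We write $e(Z)$ when $G$ is trivial, and we set $\LL=uv$. The polynomial $e^G$ is additive for decompositions into $G$-stable locally closed subsets. Passing to an equivariant $\mathbb{A}^m$-bundle multiplies it by $\LL^m$. By Leray--Hirsch, passing to an equivariant smooth conic bundle or $\PP^1$-bundle multiplies it by $1+\LL$. If $Z$ is smooth and projective, the coefficient of $u^pv^q$ is $(-1)^{p+q}\dim H^{p,q}(Z)^G$.

\begin{prop}\label{polynomial}
\begin{enumerate}
\item If $\eta=\OO_Y$ and $\varepsilon=1$, then
\[e(V)=(1+\LL)^2e(Y)+d\,\LL\,\big(e(S)-e(Y)\big)-\Big(\frac d2-1\Big)\LL\,(u+v)\,e(W).\]
\item Suppose that every component of $W$ is an elliptic curve on which $\eta$ is non-trivial. Let a finite group $G$ act on $Y$, on $\PP^1$ and compatibly on $\EE$, preserving $\varphi$ and permuting the zeros of $P$ freely. Then
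\[e^G(V)=(1+\LL)^2e^G(Y)+\frac{d}{|G|}\,\LL\,\big(e(S)-e(Y)\big).\]
\end{enumerate}
\end{prop}
\begin{proof}
In case (1) let $G$ be trivial. Let $B_i\subset B$ be the locus where $\varphi$ has rank $i$. Over $B_3$ the fibers are smooth conics, and over $B_1$ the reduced fibers are lines. Over $B_2$ the fibers are pairs of lines, which define an \'etale double cover $\widetilde B_2\to B_2$. Removing the singular points of these fibers leaves an $\mathbb{A}^1$-bundle over $\widetilde B_2$. Therefore
\[e^G(V)=(1+\LL)\,e^G(B)+\LL\,\big(e^G(\widetilde B_2)-e^G(B_2)\big),\]
where $e^G(B)=(1+\LL)e^G(Y)$. With $U=\PP^1\setminus\{P=0\}$ we have
\[B_2=\big((Y\setminus W)\times\{P=0\}\big)\ \sqcup\ (W\times U).\]

The first part consists of $d$ copies of $Y\setminus W$, permuted freely by $G$. Over each copy the double cover is the restriction of $S\to Y$. So this part contributes $\frac{d}{|G|}(e(S)-e(Y))$ to $e^G(\widetilde B_2)-e^G(B_2)$.

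Over the second part the double cover is obtained by extracting a square root of $\varepsilon P$. By the K\"unneth formula, its anti-invariant cohomology with compact supports is
\[H^*(W,\C_\eta)\otimes H^*_c(U,\C_P),\]
where $\C_\eta$ and $\C_P$ are the rank one local systems defined by $\sqrt\varepsilon$ and $\sqrt P$. The second factor is $H^1$ of the double cover of $\PP^1$ branched at the zeros of $P$, a curve of genus $d/2-1$. This proves (1). A non-trivial rank one local system on an elliptic curve has no cohomology, so in case (2) the first factor vanishes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A double cover branched along elliptic curves}\label{surface section}
We now look for data as in Proposition \ref{polynomial}(2) for which $e(S)-e(Y)$ is a positive multiple of $u^2+v^2$.

\subsection{The configuration}
Let $\omega=e^{2\pi i/3}$, $R=\Z[\omega]$ and $\theta=1-\omega$, so that $R/\theta R=\{0,1,-1\}$. Let $E=\C/R$, with origin $o$, and consider the abelian surface
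\[A=\C^2/\Lambda,\qquad \Lambda=\{(z,w)\in R^2\mid z\equiv w \bmod \theta\}.\]
The coordinate $z$ defines a fibration $\pi\colon A\to E$ with fiber $F=\C/\theta R$. For every $c\in R$ with $c\equiv1\bmod\theta$, the line $w=cz$ maps to an elliptic curve $T_c\subset A$, which is a section of $\pi$. The line $w=0$ maps to an elliptic curve $W_0$. It consists of the points with $w\in R$, so it has degree $3$ over $E$. Any two of these curves meet transversally, and
\begin{equation}\label{intersections}
\pi(T_c\cap T_{c'})=\{z\mid (c-c')z\in\theta R\},\qquad \pi(T_c\cap W_0)=\{z\mid cz\in R\}.
\end{equation}

For $k=1,2,3$ put $W_k=T_{-2\omega^k}$. The difference of two distinct cube roots of unity generates $\theta R$. So by \eqref{intersections}, any two of $W_0,W_1,W_2,W_3$ meet exactly over the four $2$-torsion points of $E$. Since $W_1,W_2,W_3$ are sections, all four curves pass through the same four points $p_1,\dots,p_4$ and are disjoint elsewhere. This is an \'etale cover of the configuration in \cite{hirzebruch}.

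Fix a point $\tau\in E$ of order $2$ and set
\[L_A=\OO_A(W_0)\otimes\pi^*\OO_E(o+\tau).\]
This line bundle is ample with $L_A^2=12$, so $h^0(L_A)=6$ and $h^1(L_A)=0$.

\begin{lem}\label{square root}
We have $L_A^{\otimes2}\cong\OO_A(W_0+W_1+W_2+W_3)$.
\end{lem}
\begin{proof}
On the fiber of $\pi$ over $z$, the divisor $W_1+W_2+W_3$ cuts out the points $-2\omega^kz$, and $W_0$ cuts out the points $0,1,-1$. Both triples have sum zero. Hence $\OO_A(W_1+W_2+W_3-W_0)$ is trivial on every fiber, and it is the pullback of a line bundle on $E$. Restricting to the section $W_3$ shows that this line bundle is given by the sum of the four $2$-torsion points. That divisor is linearly equivalent to $2(o+\tau)$.
\end{proof}

\begin{lem}\label{independent}
The points $p_1,\dots,p_4$ impose independent conditions on $H^0(A,L_A)$.
\end{lem}
\begin{proof}
The four points lie on the elliptic curve $W_3$, where $L_A$ has degree $6$. They therefore impose independent conditions on $H^0(W_3,L_A|_{W_3})$, and it suffices to show that $M\coloneqq L_A(-W_3)$ has no cohomology.

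Consider the section $T=T_1$. By \eqref{intersections} it meets $W_0$ only at the origin, and it meets $W_3$ in a subgroup of order $3$, whose points have sum zero. Identifying $T$ with $E$, we get
\[M|_T\cong\OO_E(\tau-o),\]
which is non-trivial of degree $0$. We also have $M^2=12-2\cdot6=0$ and $M\cdot F=2$. Thus $M-2T$ has square zero and is orthogonal to the ample class $T+F$. By the Hodge index theorem, $M\cong\OO_A(2T)\otimes\alpha$ with $\alpha\in\mathrm{Pic}^0(A)$. So $M$ restricts to a non-trivial line bundle of degree $0$ on every fiber of $A\to A/T$, and all its cohomology vanishes.
\end{proof}

\subsection{The cover $S\to Y$}\label{cover}
Let $\beta\colon Y\to A$ be the blow-up of $p_1,\dots,p_4$, with exceptional curves $D_1,\dots,D_4$. From now on $W_0,\dots,W_3$ denote the strict transforms, which are disjoint, and $W$ denotes their union. Put
\[L=\beta^*L_A\Big(-2\sum D_i\Big),\qquad \eta=\beta^*\pi^*\OO_E(\tau-o).\]
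By Lemma \ref{square root} there is a section $f$ of $L^{\otimes2}$ with divisor $W$. Choose a trivialization $\varepsilon$ of $\eta^{\otimes 2}$. Each $W_k\to E$ is an isogeny of odd degree, so $\eta$ is non-trivial on each $W_k$.

\begin{prop}\label{pure}
The double cover $S\to Y$ defined by $(L,f)$ satisfies $e(S)-e(Y)=2(u^2+v^2)$.
\end{prop}
\begin{proof}
Write $H^*(S)^-$ for the part of the cohomology on which the covering involution acts by $-1$. We have $K_Y\otimes L=\beta^*L_A(-\sum D_i)$, so Lemma \ref{independent} gives
\[h^0(K_Y\otimes L)=2,\qquad h^1(L^{-1})=h^1(K_Y\otimes L)=0.\]
Hence $H^{2,0}(S)^-$ has dimension $2$ and $H^{0,1}(S)^-=0$. It follows that $H^*(S)^-$ is concentrated in degree $2$. Its dimension is then
\[\chi_{\mathrm{top}}(S)-\chi_{\mathrm{top}}(Y)=\chi_{\mathrm{top}}(Y)-\chi_{\mathrm{top}}(W)=4,\]
and so $H^{1,1}(S)^-=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
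\section{The varieties $X_r$}\label{quotient section}
For $r\ge1$, let $V_r$ be the fourfold attached to the data of Section \ref{cover} and to
\[P=t_0^{12r}+t_1^{12r}.\]
By Propositions \ref{polynomial} and \ref{pure}, the only Hodge numbers of $V_r$ that depend on $r$ are $h^{3,1}=h^{1,3}$. However, $V_r$ maps onto an abelian surface. To make it rationally connected we divide by a group of order $6$, chosen so that the singularities of the quotient do not depend on $r$.

\subsection{The group action}
Let $G\cong\Z/6\Z$ be generated by the automorphisms
\[\sigma(z,w)=(-z,-w),\qquad\rho(z,w)=(z,\omega w)\]
of $A$. The fixed locus of $\rho$ on $A$ is $W_0$, and $\rho$ permutes $W_1,W_2,W_3$. The $p_i$ are the $2$-torsion points of $W_0$, so $G$ fixes them. Hence $G$ acts on $Y$, preserving $W$ and the isomorphism classes of $L$ and $\eta$. Its fixed loci are as follows.
\begin{itemize}
\item The locus $Y^\sigma$ consists of the curves $D_i$ and finitely many points.
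\item The locus $Y^\rho$ consists of $W_0$ and finitely many points. In particular, $\rho$ acts on each $D_i$ with order $3$.
\item The locus $Y^G$ is finite.
\end{itemize}

\begin{lem}\label{linearization}
The bundles $L$ and $\eta$ have $G$-linearizations for which $f$ and $\varepsilon$ are invariant.
\end{lem}
\begin{proof}
Lift a generator of $G$ to an automorphism $\tilde g$ of $L$, and rescale $\tilde g$ so that it preserves $f$. Then $\tilde g^6$ is multiplication by a constant. A general point of $D_1$ is fixed by $\sigma$ and does not lie on $W$. On the fiber of $L$ at that point, $\tilde g^3$ acts by a scalar of square $1$, because it preserves $f$. Thus $\tilde g^6=1$. The same argument applies to $\eta$.
\end{proof}

Let a generator of $G$ act on $\PP^1$ and on $\OO(1)$ by fixing $t_0$ and multiplying $t_1$ by a primitive sixth root of unity. Then $G$ acts on $\EE$ preserving \eqref{form}, and so it acts on $V_r$. The action is free outside the fibers over $0,\infty\in\PP^1$.

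The sections $t_0^{6r}$ and $t_1^{6r}$ of $\OO(6r)$ are invariant. They identify both of these fibers equivariantly with the threefold
\[Q=\{x_0^2-fx_1^2-\varepsilon x_2^2=0\}\subset\PP(\OO_Y\oplus L^{-1}\oplus\eta^{-1}).\]
Put $t=t_1/t_0$. Over the disc $\Delta=\{|t|<1\}$, multiplying $x_2$ by the invariant function $\sqrt{1+t^{12r}}$ identifies $V_r$ equivariantly with $Q\times\Delta$. The same holds at $\infty$. Therefore the non-free locus of $V_r$ has a $G$-stable analytic neighborhood which is independent of $r$.

\subsection{The fixed loci}
Call a smooth projective $G$-variety $Z$, possibly disconnected, \emph{$G$-diagonal} if $H^{p,q}(Z)^G=0$ for $p\ne q$. Equivalently, $e^G(Z)\in\Z[\LL]$. This property passes to $G$-stable unions of components and to projectivizations of equivariant vector bundles. Blowing up a $G$-diagonal center changes $e^G$ by an element of $\Z[\LL]$.

The surface $Y$ is $G$-diagonal, because $\sigma$ acts by $-1$ on its odd cohomology and $\rho$ acts non-trivially on the line $H^{2,0}(Y)$. The loci $Y^H$ for $1\neq H\subseteq G$ are $G$-diagonal as well, because $\sigma$ acts by $-1$ on $H^1(W_0)$.

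\begin{lem}\label{fixed loci}
For every non-trivial subgroup $H\subseteq G$, the fixed locus $Q^H$ is $G$-diagonal.
\end{lem}
\begin{proof}
The locus $Q^H$ is smooth and lies over $Y^H$. Over an isolated point of $Y^H$ it is contained in a conic, so it consists of points and rational curves. Two cases remain.

First let $H=\langle\rho\rangle$, and work over $W_0$. Since $\varepsilon$ is invariant and $\rho$ has odd order, $\rho$ acts trivially on $\eta|_{W_0}$. Since $f$ is invariant, $L^{\otimes2}|_{W_0}$ is equivariantly isomorphic to the normal bundle of $W_0$. So $\rho$ acts non-trivially on $L|_{W_0}$. The fixed locus over $W_0$ therefore consists of the curves
\[\{x_0=x_2=0\}\quad\text{and}\quad\{x_1=0,\ x_0^2=\varepsilon x_2^2\}.\]
Each is a connected $G$-equivariant \'etale cover of $W_0$, so $\sigma$ acts by $-1$ on its first cohomology.

Now let $H=\langle\sigma\rangle$, and work over $D_i$. There $\sigma$ acts by $(x_0,x_1,x_2)\mapsto(x_0,\pm x_1,\pm x_2)$. If both signs are positive, the fixed locus is a conic bundle over $D_i$, hence a rational surface. Otherwise it consists of finitely many points and the curve $\Gamma=Q|_{D_i}\cap\{x_j=0\}$, for one value of $j$. If $j=1$, then $\Gamma$ is a disjoint union of two copies of $D_i$. If $j=0$ or $j=2$, then $\Gamma$ is the double cover of $D_i$ branched at the four points of $D_i\cap W$. In that case $\rho$ acts on the genus one curve $\Gamma$ with order $3$, and it fixes the point over $D_i\cap W_0$. So $H^1(\Gamma)^\rho=0$.
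\end{proof}

\subsection{Resolving the quotient}
We resolve the quotient in stages, as in \cite{cynk} and \cite[Section 8]{schreieder}.

\begin{lem}\label{resolution}
Let $G$ act faithfully on a smooth projective variety $Z$, and suppose that $Z^H$ is $G$-diagonal for all $H\ne1$. Then $Z/G$ has a smooth projective model $X$ with
\[e(X)-e^G(Z)\in\Z[\LL].\]
This difference depends only on a $G$-stable analytic neighborhood of the non-free locus of $Z$.
\end{lem}
\begin{proof}
Let $Z_1$ be the blow-up of $Z$ along $Z^\sigma$. Let $N_\omega$ and $N_{\omega^2}$ be the non-trivial eigenbundles of $\rho$ on the restriction to $Z^G$ of the normal bundle of $Z^\sigma$. Then
\[Z_1^\rho=\Bl_{Z^G}(Z^\rho)\sqcup\PP(N_\omega)\sqcup\PP(N_{\omega^2}),\]
where components of $Z^\rho$ contained in $Z^G$ are omitted from the first term. So $Z_1^\rho$ is $G$-diagonal.

The fixed locus of $\sigma$ on $Z_1$ is a divisor, so $Z_2=Z_1/\langle\sigma\rangle$ is smooth. If $\rho x=\sigma x$ for some $x\in Z_1$, then $x=\rho^3x=\sigma x$. Hence $Z_2^\rho=Z_1^\rho/\langle\sigma\rangle$, which is again $G$-diagonal.

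Let $Z_3$ be the blow-up of $Z_2$ along $Z_2^\rho$, and write the normal bundle of the center as $N'_\omega\oplus N'_{\omega^2}$. Then $Z_3^\rho=\PP(N'_\omega)\sqcup\PP(N'_{\omega^2})$ is $G$-diagonal. The eigenvalues of $\rho$ normal to $\PP(N'_\omega)$ are $\omega$ and $\omega^2/\omega=\omega$. Likewise, those normal to $\PP(N'_{\omega^2})$ all equal $\omega^2$. So on the blow-up $Z_4$ of $Z_3$ along $Z_3^\rho$, the fixed locus of $\rho$ is a divisor. Thus $X=Z_4/\langle\rho\rangle$ is smooth.

We have $e(X)=e^G(Z_4)$ and $e^G(Z_2)=e^G(Z_1)$. All three centers are $G$-diagonal and are determined by a neighborhood of the non-free locus. The blow-up formula completes the proof.
\end{proof}

Let $X_r$ be the model of $V_r/G$ given by Lemmas \ref{fixed loci} and \ref{resolution}.

\begin{prop}\label{fourfolds}
The fourfold $X_r$ is rationally connected. It has $h^{2,1}=0$ and $h^{3,1}=4r$, and its Hodge numbers $h^{1,1}$ and $h^{2,2}$ do not depend on $r$.
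\end{prop}
\begin{proof}
The group $G$ permutes the $12r$ zeros of $P$ freely. Propositions \ref{polynomial}(2) and \ref{pure} give
\begin{equation}\label{Vr}
e^G(V_r)=(1+\LL)^2e^G(Y)+4r\,\LL\,(u^2+v^2).
\end{equation}
The first term lies in $\Z[\LL]$. By Lemma \ref{resolution}, so does $e(X_r)-e^G(V_r)$, and this difference is independent of $r$. This gives the Hodge numbers.

The general fiber of $Y/G\to E/\{\pm1\}\cong\PP^1$ is $F/\langle\rho\rangle\cong\PP^1$. The general fiber of $V_r/G\to Y/G$ is a conic bundle over $\PP^1$, hence a rational surface. By \cite{GHS}, applied twice, $X_r$ is rationally connected.
\end{proof}

\subsection{Higher dimensions}

\begin{thm}\label{all dimensions}
Let $b\ge1$ and $n\ge 2b+2$. For every $r\ge 1$ there is a smooth projective rationally connected $n$-fold with $l^{b+2,b}=4r$, with $l^{p,q}=0$ for all other $p>q$, and with all $h^{p,p}$ independent of $r$.
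\end{thm}
\begin{proof}
By taking a product with $\PP^{n-2b-2}$ we reduce to the case $n=2b+2$. Replace $\EE$ by $\EE\oplus\OO_B^{2b-2}$, with trivial linearization on the new summands, and replace $\varphi$ by $\varphi+\sum_{i=1}^{b-1}y_iy_i'$. The resulting quadric bundle $V_r'$ has dimension $2b+2$, and it is smooth by the proof of Lemma \ref{smooth}. As before, its non-free locus lies in two copies of a quadric bundle $Q'\to Y$ and has a neighborhood independent of $r$.

Suppose that $Z$ is the zero locus of an invariant quadratic form $\psi$ in the projectivization of an equivariant bundle of rank $m$ over a base $B'$. Let $Z^+$ be the zero locus of $\psi+yy'$. The part of $Z^+$ where $y\ne0$ is a vector bundle of rank $m$ over $B'$. The part where $y=0$ is the fiberwise cone over $Z$. Thus
\begin{equation}\label{hyperbolic}
e^G(Z^+)=(1+\LL^m)\,e^G(B')+\LL\,e^G(Z).
\end{equation}
Together with \eqref{Vr}, this shows that $e^G(V_r')-4r\LL^b(u^2+v^2)$ is an element of $\Z[\LL]$ independent of $r$.

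Now let $H\ne1$. Split $Y^H$ into the $G$-stable unions of components on which $H$ acts on $L$ and $\eta$ by given characters. Over each of them, $Q^H$ is the disjoint union of its intersections with the projectivized eigenbundles of $H$. To obtain $(Q')^H$, we apply the operation $Z\mapsto Z^+$ exactly $b-1$ times to the piece belonging to the trivial character, and leave the other pieces unchanged. Since $Y^H$ and $Q^H$ are $G$-diagonal, \eqref{hyperbolic} shows that $(Q')^H$ is $G$-diagonal.

Lemma \ref{resolution} now gives a smooth projective model of $V_r'/G$ with the required Hodge numbers. It is rationally connected by the argument of Proposition \ref{fourfolds}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The rationally connected case}\label{rc section}
The remaining Hodge numbers of a fourfold can be adjusted by blowing up. For a smooth projective fourfold $X$ write
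\[\lambda(X)=(h^{1,1},\,h^{2,1},\,h^{3,1},\,h^{2,2}-h^{1,1}).\]

\begin{lem}\label{moves}
Let $X$ be a smooth projective fourfold and let $g,m\ge0$. Each of the vectors
\[(1,0,0,0),\qquad(2,g,0,1),\qquad(2,0,1,19),\qquad(3,0,0,3m+4)\]
equals $\lambda(\widetilde X)-\lambda(X)$ for some $\widetilde X$ obtained from $X$ by successive blow-ups along smooth centers.
\end{lem}
\begin{proof}
Blowing up a point adds $(1,0,0,0)$ to $\lambda$. Blowing up a curve of genus $g$ adds $(1,g,0,1)$. Blowing up a surface $\Sigma$ adds
\[\big(1,\,h^{1,0}(\Sigma),\,h^{2,0}(\Sigma),\,h^{1,1}(\Sigma)-1\big).\]
In all four cases we begin by blowing up a point, with exceptional divisor $D\cong\PP^3$. For the second vector we then blow up a curve of genus $g$ in $D$. For the third we blow up a smooth quartic surface in $D$.

For the fourth vector we blow up a line $\ell\subset D$. The strict transform of $D$ is $\Bl_\ell\PP^3$. Let $h$ be the pullback of the hyperplane class to it, and let $\phi$ be the fiber class of its projection to $\PP^1$. Then $h^3=h^2\phi=1$, $\phi^2=0$, and the canonical class is $-3h-\phi$. A general $\Sigma\in|2h+m\phi|$ is a smooth surface fibered in conics over $\PP^1$, so it is rational. By adjunction,
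\[K_\Sigma^2=\big(-h+(m-1)\phi\big)^2(2h+m\phi)=6-3m.\]
Hence $h^{1,1}(\Sigma)=10-K_\Sigma^2=3m+4$, and blowing up $\Sigma$ gives the fourth vector.
\end{proof}

\begin{thm}\label{construction problem}
There is a constant $C$ with the following property. For all integers $a,b,c,d$ with $b,c\ge 0$, $a\ge C$ and $d-a\ge C$, there is a smooth projective rationally connected fourfold with
\[(h^{1,1},h^{2,1},h^{3,1},h^{2,2})=(a,b,c,d).\]
\end{thm}
\begin{proof}
By Proposition \ref{fourfolds} we have $\lambda(X_r)=(a_0,0,4r,l_0)$ for constants $a_0\ge1$ and $l_0\ge0$. Take $C=\max(a_0+15,\,l_0+62)$.

Write $c=4r+j$ with $0\le j\le3$. Start with $X_r$ if $r\ge1$, and with $\PP^4$ if $r=0$. Using Lemma \ref{moves}, add $(2,0,1,19)$ exactly $j$ times and add $(2,b,0,1)$ once. The two middle entries of $\lambda$ are now $b$ and $c$. The first entry is at most $a_0+8$, and the last is at most $l_0+58$.

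The last entry falls short of $d-a$ by an integer of the form $3m+4+i$, with $m\ge0$ and $0\le i\le2$. Add $(3,0,0,3m+4)$ once and $(2,0,0,1)$ exactly $i$ times. Now the last three entries are correct, and the first is at most $a_0+15\le a$. We finish by blowing up points. The result is birational to $X_r$ or to $\PP^4$, so it is rationally connected.
\end{proof}

In particular, a linear form in $h^{1,1},h^{2,1},h^{3,1},h^{2,2}$ is bounded below on all rationally connected fourfolds only if it is a non-negative combination of the four entries of $\lambda$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The rational case}\label{rational section}

\subsection{Hodge atoms}
In \cite{KKPY} the cohomology of a smooth projective variety is decomposed into the generalized eigenspaces of quantum multiplication by the Euler vector field. We only need the following formal properties of this decomposition.

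\begin{thm}[{\cite[Introduction, Section 5 and Lemma 5.24]{KKPY}}]\label{atoms}
There is a set of \emph{Hodge atoms} $\alpha$, each having a Laurent polynomial $P_\alpha(t)$ with non-negative integer coefficients. Every connected smooth projective variety $X$ has a \emph{chemical formula} $\mathrm{CF}(X)=\sum_\alpha m_\alpha(X)\,\alpha$, a finite sum with non-negative integer coefficients. These satisfy:
\begin{enumerate}
\item $\sum_\alpha m_\alpha(X)P_\alpha(t)=\sum_{p,q}h^{p,q}(X)\,t^{p-q}$;
\item $\mathrm{CF}(\Bl_ZX)=\mathrm{CF}(X)+(k-1)\,\mathrm{CF}(Z)$ if $Z\subset X$ is smooth and connected of codimension $k\ge2$;
\item if $K_X$ is nef, then $\mathrm{CF}(X)$ is a single atom with multiplicity one.
\end{enumerate}
\end{thm}

Write $a_i(\alpha)$ for the coefficient of $t^i$ in $P_\alpha(t)$.

\begin{lem}\label{surface atoms}
Suppose that $\alpha$ occurs in $\mathrm{CF}(Z)$ with $\dim Z\le2$, and that $a_2(\alpha)>0$. Then $a_2(\alpha)\le a_0(\alpha)-3$.
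\end{lem}
\begin{proof}
By (1), $Z$ is a surface with $h^{2,0}>0$. Its minimal model $Z_0$ then has nef canonical class. By (2) and (3), $\alpha$ is the single atom of $Z_0$. So $a_2(\alpha)=h^{2,0}(Z_0)$ and $a_0(\alpha)=h^{1,1}(Z_0)+2$.

The inequality $c_1^2\le3c_2$ holds on $Z_0$ \cite[Chapter VII]{BHPV}. With Noether's formula it gives $c_2\ge3\chi(\OO_{Z_0})$. In terms of the Hodge numbers of $Z_0$, this reads $h^{1,1}\ge h^{2,0}+h^{1,0}+1$.
\end{proof}

\begin{thm}\label{inequality}
If $X$ and $X'$ are birational smooth projective fourfolds, then
\[h^{3,1}(X)-h^{3,1}(X')<h^{2,2}(X)+2h^{1,1}(X).\]
In particular, every smooth projective rational fourfold satisfies $h^{3,1}<h^{2,2}+2h^{1,1}$.
\end{thm}
\begin{proof}
Put $n_\alpha=m_\alpha(X)-m_\alpha(X')$. By weak factorization \cite{AKMW} and (2), every atom with $n_\alpha\ne0$ occurs in a variety of dimension at most $2$. For a fourfold, the coefficient of $t^2$ in (1) is $h^{3,1}+2h^{2,0}$. Since $h^{2,0}$ is a birational invariant, we get
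\[h^{3,1}(X)-h^{3,1}(X')=\sum_\alpha n_\alpha a_2(\alpha)\le\sum_{\alpha\in I}n_\alpha a_2(\alpha),\]
where $I$ is the set of atoms with $n_\alpha>0$ and $a_2(\alpha)>0$. If $I$ is empty there is nothing more to prove. Otherwise Lemma \ref{surface atoms} and the inequality $n_\alpha\le m_\alpha(X)$ bound the right-hand side by
\[\sum_\alpha m_\alpha(X)a_0(\alpha)-3=\sum_ph^{p,p}(X)-3=h^{2,2}(X)+2h^{1,1}(X)-1.\]
For the last assertion take $X'=\PP^4$.
\end{proof}

It follows that $X_r$ is irrational for large $r$, and that each birational class contains only finitely many of the $X_r$.

\subsection{Unirational examples}
If $h^{2,1}$ is allowed to grow, then neither the twist by $\eta$ nor the quotient is needed to violate the inequality.

\begin{cor}\label{unirational}
Let $P\in\C[t]$ be a separable polynomial of even degree $d\ge86$. The fourfold
\[x^2-ab(a-1)(b-1)(a-b)\,y^2=P(t)\]
in $\mathbb{A}^5$ is unirational, and it has a smooth projective model $V$ with
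\[(h^{1,1},h^{2,1},h^{3,1},h^{2,2})=(22,\ 5d-10,\ d,\ 42).\]
No smooth projective rational fourfold has the same $b_2$, $b_4$ and signature as $V$. In particular, there is no orientation-preserving homotopy equivalence from $V$ to a smooth projective rational fourfold.
\end{cor}
\begin{proof}
Put $f_0=ab(a-1)(b-1)(a-b)$. The five lines $f_0=0$ and the line at infinity are the six lines joining four general points of $\PP^2$. Blowing up these points gives the quintic del Pezzo surface. Its ten lines form a member of $|-2K|$ with fifteen nodes. Let $Y$ be the blow-up of these nodes. The strict transform $W\in|-2K_Y|$ is a disjoint union of ten rational curves, and
\[e(Y)=1+20\LL+\LL^2,\qquad e(W)=10(1+\LL).\]
The double cover $S$ branched along $W$ is a K3 surface, one of the two studied in \cite{vinberg}. So $e(S)-e(Y)=u^2+v^2$. Let $V$ be the conic bundle of Section \ref{conic section} with $\eta=\OO_Y$. It is birational to the given hypersurface, and Proposition \ref{polynomial}(1) gives its Hodge numbers.

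To prove unirationality we may assume that $P=\prod_i(t-t_i)$. Substitute $t=s^2/f_0$. Then
\[P(t)=f_0^{-d}\prod_i(s^2-t_if_0)\]
is the norm of $f_0^{-d/2}\prod_i(s+\sqrt{t_i}\sqrt{f_0})$. So the conic $x^2-f_0y^2=P(t)$ has a point over $\C(a,b,s)$, and $V$ is dominated by a rational fourfold.

Finally, a smooth projective fourfold with $h^{p,0}=0$ for all $p>0$ has
\[b_2=h^{1,1},\qquad b_4=h^{2,2}+2h^{3,1},\qquad \mathrm{sign}=2-2h^{1,1}+h^{2,2}-2h^{3,1}.\]
A rational fourfold with the same values of these invariants as $V$ would therefore have $h^{3,1}=d\ge86=h^{2,2}+2h^{1,1}$. This contradicts Theorem \ref{inequality}.
\end{proof}

\end{document}
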